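\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[An unweighted formula for the optimal exponent]{An unweighted formula for the optimal exponent in weighted estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luque, P\'erez and Rela bounded from below the exponent $\beta$ in an estimate
\[
\|T\|_{L^p(w)}\le c\,[w]_{A_p}^\beta,\qquad w\in A_p,
\]
by the growth of the unweighted $L^q$ norms of $T$. Their bound is not always attained. We replace it by an equality: for an arbitrary operator and every $1<p<\infty$, the weighted estimate is equivalent, with no loss in the exponent, to a family of unweighted inequalities. The main tool is a quantitative form of Neugebauer's insertion theorem. For sublinear nonlocal operators we deduce a stronger lower bound in terms of unweighted norms, which is best possible. We also show that every $A_p$ bound for such an operator improves by itself to a mixed $A_p$--$A_\infty$ bound, and implies a sparse bound with an optimal exponent. Finally, we prove that rough singular integrals require $\beta\ge1+\frac1{p(p-1)}$ for every $p$.
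\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Introduction}
Much of the quantitative theory of weights is concerned with how the norm of an operator on $L^p(w)$ depends on the Muckenhoupt constant
\[
[w]_{A_p}=\sup_Q\av{w}_Q\av{\sigma}_Q^{p-1},\qquad \sigma=w^{1-p'},\quad 1<p<\infty .
\]
Here $Q$ runs over the cubes in $\R^n$ with sides parallel to the axes, $\av f_{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$ and $\av f_Q=\av f_{1,Q}$. The \emph{optimal exponent} $\beta_T(p)$ of an operator $T$ is the infimum of the numbers $\beta\ge0$ for which there is a constant $c$ such that
\begin{equation}\label{eq:weighted}
\|T\|_{L^p(w)}\le c\,[w]_{A_p}^\beta,\qquad w\in A_p .
\end{equation}
It equals $\frac1{p-1}$ for the Hardy--Littlewood maximal operator $M$ \cite{B}, and it is at most $\max\{1,\frac1{p-1}\}$ for Calder\'on--Zygmund operators \cite{H}.

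Developing an idea of Fefferman and Pipher \cite{FP}, Luque, P\'erez and Rela found a lower bound for $\beta_T(p)$ which involves no weights. Put
\[
\alpha_T=\limsup_{q\to1}\frac{\log^+\|T\|_{L^q}}{\log q'},\qquad
\gamma_T=\limsup_{q\to\infty}\frac{\log^+\|T\|_{L^q}}{\log q}.
\]
Their main result \cite[Theorem 1.2]{LPR} is that
\begin{equation}\label{eq:LPR}
\beta_T(p)\ge\max\Big\{\gamma_T,\frac{\alpha_T}{p-1}\Big\}.
\end{equation}
Frey and Nieraeth \cite{FN} extended this to operators bounded on a limited range of exponents. P\'erez and Rivera-R\'ios \cite{PR} proved a weak type version, in which $\alpha_T$ is replaced by
\[
\omega_T=\limsup_{q\to1}\frac{\log^+\|T\|_{L^q\to L^{q,\infty}}}{\log q'} .
\]
As they point out, that version gives no information about $M$, whose weak type exponent is $1/p$.

It is now known that \eqref{eq:LPR} can be strict for classical operators. Rough homogeneous singular integrals have $\alpha_T,\gamma_T\le1$, but their optimal exponent at $p=2$ is $3/2$. The lower bound is due to Honz\'ik, and the upper bound to Honz\'ik and Lerner and independently to K.~Li; see \cite{HL}. Liu and Wang \cite{LW} found a Marcinkiewicz multiplier with $\alpha_T=\gamma_T=3/2$ and $\beta_T(2)=2$.

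Sparse domination does not determine the exponent either. Laukkarinen and Lorist \cite{LL} showed that weighted estimates imply sparse bounds away from the endpoints, and noted that going there and back need not preserve the dependence on the weight. Indeed, the Hilbert transform and the average over a fixed interval both satisfy a sparse bound with $L^1$ averages, while their exponents at $p=2$ are $1$ and $1/2$.

\subsection{Main results}
Our purpose is to give an unweighted quantity which determines $\beta_T(p)$ exactly.

By an \emph{operator} we mean any map $T$ from the space $L^\infty_c$ of bounded, compactly supported functions on $\R^n$ to the measurable functions. All operator norms are best constants on $L_c^\infty$. We call $T$ \emph{sublinear} if $|T(f_1+f_2)|\le|Tf_1|+|Tf_2|$ and $|T(\lambda f)|=|\lambda||Tf|$. We call it \emph{local} if $Tf=0$ a.e.\ on $\{f=0\}$ for every $f$, as happens for multiplication operators, and \emph{nonlocal} otherwise.

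To motivate the next definition, consider $Tf=\av f_Q\chi_Q$. Its exponent is $1/p$, and $\int|Tf||g|=|Q|\av f_Q\av g_Q$. We shall compare a general operator with sums of such terms. The cubes may overlap arbitrarily, but they have to share $|f|^p$ and $|g|^{p'}$ among themselves.

\begin{definition}\label{def:order}
Fix $1<p<\infty$. For $1\le r<p$, $1\le s<p'$ and $f,g\in L_c^\infty$, let
\[
\Lambda_{r,s}(f,g)=\sup\sum_j|Q_j|\av{f_j}_{r,Q_j}\av{g_j}_{s,Q_j},
\]
where the supremum is over all finite sequences of cubes $Q_j$ and functions $f_j,g_j$ such that
\[
\sum_j|f_j|^p\le|f|^p,\qquad\sum_j|g_j|^{p'}\le|g|^{p'}.
\]
For $t\ge1$ we always write $\tau=t^{1/(p-1)}$, and we set
\[
\Lambda_t=\Lambda_{r,s}\qquad\text{with}\quad r'=p'(1+\tau),\quad s'=p(1+t).
\]
Let $K_T(t)$ be the best constant in $\int|Tf||g|\le K_T(t)\Lambda_t(f,g)$. The \emph{joint endpoint order} of $T$ is
\[
\kappa_T(p)=\limsup_{t\to\infty}\frac{\log^+K_T(t)}{\log t}.
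\]
\end{definition}

As $t\to\infty$ we have $r\to1$ and $s'\to\infty$. Thus $\kappa_T(p)$ looks simultaneously at the two endpoints which $\alpha_T$ and $\gamma_T$ look at separately. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be any operator, $1<p<\infty$ and $\beta\ge0$. Then \eqref{eq:weighted} holds for some $c$ if and only if, for some $c'$,
\begin{equation}\label{eq:unweighted}
\int|Tf||g|\le c'\,t^\beta\Big(\int|fg|+t^{-1/p}\Lambda_t(f,g)\Big),\qquad t\ge1,\quad f,g\in L^\infty_c .
\end{equation}
If $T$ is sublinear and nonlocal, both are equivalent to the bound $K_T(t)\le c''t^{\beta-1/p}$, $t\ge1$. In this case, therefore,
\begin{equation}\label{eq:formula}
\beta_T(p)=\frac1p+\kappa_T(p).
\end{equation}
\end{theorem}

The inequality \eqref{eq:LPR} follows by estimating $\Lambda_t(f,g)$ in terms of $\|f\|_q\|g\|_{q'}$. Another estimate for $\Lambda_t$ adds a third term to it, and no further improvement in terms of the three orders is possible.

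\begin{theorem}\label{thm:orders}
Let $T$ be sublinear and nonlocal, and suppose that \eqref{eq:weighted} holds for some $1<p<\infty$. Then
\begin{equation}\label{eq:orders}
\beta\ge\max\Big\{\gamma_T,\ \frac{\alpha_T}{p-1},\ \frac1p+\frac{\omega_T}{p-1}\Big\}.
\end{equation}
For the third bound it suffices to assume \eqref{eq:weighted} for the norm from $L^p(w)$ to $L^{p,\infty}(w)$.

Conversely, let $\gamma\ge0$ and $0\le\omega\le\alpha\le\omega+1$. There is a nonlocal linear operator on $\R$ with orders $\alpha,\gamma,\omega$ for which $\beta_T(p)$ equals the right side of \eqref{eq:orders} for every $p$.
\end{theorem}

The restriction $\alpha\le\omega+1$ is forced by Marcinkiewicz interpolation. For weak type estimates, the third bound exceeds the bound $\omega_T/(p-1)$ of \cite{PR} by $1/p$.

Since Theorem \ref{thm:main} is an equivalence, it also produces upper bounds. For sublinear nonlocal $T$ we show that \eqref{eq:weighted} always improves to
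\[
\|T\|_{L^p(w)}\le c\,[w]_{A_p}^{1/p}\big([w]_{A_\infty}+[\sigma]_{A_\infty}^{p-1}\big)^{\beta-1/p},
\]
where $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\chi_Q)$. We also find the optimal exponent in the passage from weighted to sparse bounds.

Our last application concerns rough singular integrals, for which we prove the lower bound $1+\frac1{p(p-1)}$. This is larger than the Calder\'on--Zygmund exponent for every $p$. We do not prove a matching upper bound for $p\ne2$.

\subsection{Outline}
Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, followed by its versions for mixed bounds, general functions of $[w]_{A_p}$ and limited ranges. Theorem \ref{thm:orders} is proved in Section \ref{sec:orders} and applied there to maximal operators. Sections \ref{sec:sparse} and \ref{sec:rough} deal with sparse bounds and rough singular integrals. The letter $C$ denotes constants depending only on $n$ and on the fixed exponents, such as $p$.

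\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof of \eqref{eq:LPR} uses the Rubio de Francia algorithm to build a weight out of one function. We need a weight which is nearly optimal for a pair $f,g$. We first obtain two weights satisfying a bump condition, by a separation argument in the tradition of Maurey and Rubio de Francia (see \cite[Chapter VI]{GR}). We then insert a single $A_p$ weight between them.

For the opposite implication we use the sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite{HP}: there is a dimensional constant $c_n$ such that, for every $w\in A_\infty$ and every cube $Q$,
\begin{equation}\label{eq:RH}
\av w_{1+1/t,Q}\le2\av w_Q\qquad\text{if }t\ge c_n[w]_{A_\infty}.
\end{equation}
Recall also that $[w]_{A_\infty}\le C[w]_{A_p}$ and $[\sigma]_{A_\infty}\le C[w]_{A_p}^{1/(p-1)}$.

The form $\Lambda_{r,s}$ increases with $r$, $s$, $|f|$ and $|g|$. In particular $K_T$ is nondecreasing. Below we use the convention $0/0=0$.

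\begin{lemma}\label{lem:dual}
Let $1\le r<p$, $1\le s<p'$, $\frac1b=\frac1r-\frac1p$ and $\frac1a=\frac1s-\frac1{p'}$. Let $f,g\in L_c^\infty$ be nonzero.
\begin{enumerate}
\item[(i)] Let $\xi,\eta\ge0$ be positive on $\{f\neq0\}$ and $\{g\ne0\}$, respectively. Then
\[
\Lambda_{r,s}(f,g)\le\Big(\sup_Q\av\xi_{b,Q}\av\eta_{a,Q}\Big)\|f/\xi\|_p\|g/\eta\|_{p'} .
\]
In particular, $\Lambda_{r,s}(f,g)\le\|f\|_p\|g\|_{p'}$.
\item[(ii)] For every $\varepsilon>0$ there are such $\xi,\eta\in L_c^\infty$ with $\sup_Q\av\xi_{b,Q}\av\eta_{a,Q}\le1$ and
\[
\tfrac1p\|f/\xi\|_p^p+\tfrac1{p'}\|g/\eta\|_{p'}^{p'}\le\Lambda_{r,s}(f,g)+\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
|Q_j|\av{f_j}_{r,Q_j}\av{g_j}_{s,Q_j}\le\av\xi_{b,Q_j}\av\eta_{a,Q_j}\|f_j/\xi\|_p\|g_j/\eta\|_{p'}.
\]
Summing in $j$ and using H\"older's inequality again gives (i).

For (ii) we may assume $f,g\ge0$. Let $E=\{f>0\}$ and $F=\{g>0\}$. On the positive cone $X_+$ of the real space $X=L^\infty(E)\times L^\infty(F)$ define
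\[
\Psi(\phi,\psi)=\Lambda_{r,s}(\phi^{1/p}f,\psi^{1/p'}g).
\]
This function is nonnegative, bounded on bounded sets and homogeneous of degree one. Concatenating admissible sequences shows that it is superadditive, hence concave. The point $\mathbf 1=(1,1)$ is interior to $X_+$, so the Hahn--Banach theorem gives $\ell\in X^*$ with
\[
\Psi(z)\le\Psi(\mathbf1)+\ell(z-\mathbf1),\qquad z\in X_+ .
\]
Taking $z=0$ and $z=2\cdot\mathbf1$ we get $\ell(\mathbf1)=\Psi(\mathbf1)$. Thus $0\le\Psi\le\ell$ on $X_+$.

Suppose that $z_k=(\phi_k,\psi_k)\in X_+$ increases a.e.\ to $\mathbf1$. Replacing an admissible sequence $(f_j,g_j)$ by $(\phi_k^{1/p}f_j,\psi_k^{1/p'}g_j)$, we see that $\Psi(z_k)\to\Psi(\mathbf1)$. Hence
\[
0\le\ell(\mathbf1-z_k)\le\Psi(\mathbf1)-\Psi(z_k)\to0 .
\]
Both components of $\ell$ are therefore countably additive. By the Radon--Nikodym theorem there are finite functions $A,B\ge0$ with
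\[
\ell(\phi,\psi)=\frac1p\int_E\phi f^pA+\frac1{p'}\int_F\psi g^{p'}B .
\]
Put $\xi=(A+\delta)^{-1/p}\chi_E$ and $\eta=(B+\delta)^{-1/p'}\chi_F$. Since $\ell(\mathbf1)=\Lambda_{r,s}(f,g)$, the displayed inequality in (ii) holds for small $\delta>0$.

If $\tilde f,\tilde g\ge0$ are bounded by multiples of $f,g$, then $\Psi\le\ell$ gives
\[
|Q|\av{\tilde f}_{r,Q}\av{\tilde g}_{s,Q}\le\tfrac1p\|\tilde f/\xi\|_p^p+\tfrac1{p'}\|\tilde g/\eta\|_{p'}^{p'}
\]
for every cube $Q$. By normalizing $\tilde f$ and $\tilde g$, we can replace the right side by $\|\tilde f/\xi\|_p\|\tilde g/\eta\|_{p'}$. By monotone convergence the resulting inequality applies to $\tilde f=\xi^{b/r}\chi_Q$ and $\tilde g=\eta^{a/s}\chi_Q$. For these functions it gives $\av\xi_{b,Q}\av\eta_{a,Q}\le1$.
\end{proof}

For $\Lambda_t$ the exponents in Lemma \ref{lem:dual} are
\[
a=p(1+1/t),\qquad b=p'(1+1/\tau).
\]
Accordingly, we write
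\[
[u,v]_t=\sup_Q\av v_{1+1/t,Q}\av u_{1+1/\tau,Q}^{p-1}
=\sup_Q\big(\av{u^{1/p'}}_{b,Q}\av{v^{1/p}}_{a,Q}\big)^p .
\]
Neugebauer \cite{N} proved that if this quantity is finite, then an $A_p$ weight can be inserted between multiples of $v$ and $u^{1-p}$. The next lemma is a quantitative version. Its point is that the conclusion contains only one power of $t$.

\begin{lemma}\label{lem:insert}
Let $t\ge1$, and let $u,v\in L_c^\infty$ be nonnegative and nonzero, with $[u,v]_t\le t$. There is a function $\rho$, bounded above and away from zero, such that for every cube $Q$
\[
\av{v+\rho}_Q\av{u+\rho^{1-p'}}_Q^{p-1}\le Ct .
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$ let $Q_k(x)$ be the cube with centre $x$ and side $2^{-k}$. Put $N=n\max\{p-1,\frac1{p-1}\}$ and
\[
v_k(x)=\sup_{i\le k}2^{-(k-i)N}\av v_{1+1/t,Q_i(x)},\qquad
u_k(x)=\sup_{j\le k}2^{-(k-j)N}\av u_{1+1/\tau,Q_j(x)} .
\]
These functions are positive and uniformly bounded, and they tend to zero uniformly as $k\to-\infty$. They have the following properties.

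\medskip
(A) \quad $v_ku_k^{p-1}\le t$.

\smallskip
(B) \quad If $|x-y|_\infty\le2^{-k}$, then $v_k(x)\le4^{n+N}v_k(y)$ and $u_k(x)\le4^{n+N}u_k(y)$.

\smallskip
(C) \quad $\av{\sup_{m>k}v_m}_{Q_k(z)}\le Ct\,v_k(z)$ and $\av{\sup_{m>k}u_m}_{Q_k(z)}\le C\tau\,u_k(z)$.

\medskip
For (A), fix $i,j\le k$ and replace the smaller of $Q_i(x)$, $Q_j(x)$ by the larger. In the product of averages this costs at most $2^{(k-i)n(p-1)}$ if $i\le j$, and at most $2^{(k-j)n}$ if $j\le i$. By the choice of $N$, the factor $2^{-(k-i)N-(k-j)N(p-1)}$ absorbs either loss.

Property (B) holds because $Q_i(x)\subset Q_{i-2}(y)$ for $i\le k$.

For (C), let $P=Q_{k-1}(z)$ and $\theta=1+1/t$. If $x\in Q_k(z)$ and $i>k$, then $Q_i(x)\subset P$. Hence
\[
\sup_{m>k}v_m(x)\le v_k(x)+M(v^\theta\chi_P)(x)^{1/\theta}.
\]
The first term is at most $Cv_k(z)$ by (B). By Kolmogorov's inequality, the mean of the second over $Q_k(z)$ is at most $C\theta'\av v_{\theta,P}\le Ct\,v_k(z)$. The proof for $u$ is the same.

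We now define two barriers,
\[
\rho_k^-=v_k/t,\qquad\rho_k^+=t\,u_k^{1-p}.
\]
By (A), $\rho_k^-\le\rho_k^+$. Choose $k_0$ so that $\rho_k^-\le1\le\rho_k^+$ everywhere for $k\le k_0$. Set $\rho_k=1$ for $k\le k_0$, and
\[
\rho_k=\max\big\{\rho_k^-,\min\{\rho_{k-1},\rho_k^+\}\big\}\quad(k>k_0),\qquad\rho=\limsup_{k\to\infty}\rho_k .
\]
This is the discrete two-sided Skorokhod reflection: $\rho_k$ stays between the barriers and moves only when one of them pushes it. Since $\min\{\rho_{m-1},\rho_m^+\}\le\rho_m\le\max\{\rho_{m-1},\rho_m^-\}$, we have for every $k$
\begin{equation}\label{eq:rho}
\rho\le\rho_k+\frac1t\sup_{m>k}v_m,\qquad
\rho^{1-p'}\le\rho_k^{1-p'}+\frac1\tau\sup_{m>k}u_m .
\end{equation}
In particular $\rho$ is bounded above and away from zero.

Let $x\in Q_k(z)$. By (B), the ratios $\rho_m^\pm(x)/\rho_m^\pm(z)$ lie in a fixed interval $[C^{-1},C]$ for all $m\le k$. The recursion is monotone and homogeneous of degree one in its three arguments. By induction, $\rho_m(x)/\rho_m(z)$ lies in the same interval for all $m\le k$. Together with \eqref{eq:rho} and (C), this gives for $Q=Q_k(z)$
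\[
\av{v+\rho}_Q\le C\big(\rho_k(z)+v_k(z)\big),\qquad
\av{u+\rho^{1-p'}}_Q^{p-1}\le C\big(\rho_k(z)^{-1}+u_k(z)^{p-1}\big).
\]
By (A) and the inequalities $\rho_k^-\le\rho_k\le\rho_k^+$, the product of the two brackets is
\[
1+\rho_ku_k^{p-1}+\frac{v_k}{\rho_k}+v_ku_k^{p-1}\le1+3t .
\]
Every cube is contained in some $Q_k(z)$ of at most twice its side, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $f,g\in L^\infty_c$, $t\ge1$ and $\varepsilon>0$. There is a weight $w$ with $[w]_{A_p}\le Ct$ such that
\[
\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}\le\int|fg|+t^{-1/p}\Lambda_t(f,g)+\varepsilon .
\]
\end{proposition}

\begin{proof}
We may assume that $f$ and $g$ are nonzero. Take $\xi,\eta$ from Lemma \ref{lem:dual}(ii) and put
\[
u=(t^{1/p^2}\xi)^{p'},\qquad v=(t^{1/(pp')}\eta)^p .
\]
Then $[u,v]_t\le t$. With $\rho$ as in Lemma \ref{lem:insert}, let $U=u+\rho^{1-p'}$ and $V=v+\rho$, so that $U^{1-p}\le\rho\le V$. Let $h=|g||f|^{1-p}$, with $h=\infty$ where $f=0$, and define
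\[
w=\max\big\{U^{1-p},\min\{h,V\}\big\}.
\]
Since $w\le V$ and $\sigma\le U$, we have $[w]_{A_p}\le Ct$. Moreover $w\le h+u^{1-p}$ and $\sigma\le h^{1-p'}+v^{1-p'}$, whence
\[
|f|^pw\le|fg|+t^{-1/p}|f/\xi|^p,\qquad|g|^{p'}\sigma\le|fg|+t^{-1/p}|g/\eta|^{p'}.
\]
It remains to integrate and to use $\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}\le\frac1p\int|f|^pw+\frac1{p'}\int|g|^{p'}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi_T(t)=\sup\{\|T\|_{L^p(w)}:[w]_{A_p}\le t\}$, and let $\Gamma_T(t)$ be the best constant in
\[
\int|Tf||g|\le\Gamma_T(t)\Big(\int|fg|+t^{-1/p}\Lambda_t(f,g)\Big).
\]
The first assertion follows from the two inequalities
\begin{equation}\label{eq:twosided}
\Gamma_T(t)\le\Phi_T(Ct),\qquad\Phi_T(t)\le3\,\Gamma_T(Ct).
\end{equation}
The first of these is a consequence of Proposition \ref{prop:weight}, because $\int|Tf||g|\le\|Tf\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}$. For the second, let $[w]_{A_p}\le t$. If $C$ is large enough, \eqref{eq:RH} applied to $w$ and $\sigma$ gives $[\sigma,w]_{Ct}\le2^pt$. Lemma \ref{lem:dual}(i) with $\xi=\sigma^{1/p'}$ and $\eta=w^{1/p}$ then yields
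\[
\int|fg|+(Ct)^{-1/p}\Lambda_{Ct}(f,g)\le3\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)},
\]
and we conclude by taking the supremum over $g$.

Now let $T$ be sublinear. Denote by $D_T(t)$ the best constant in $\int|Tf||g|\le D_T(t)\Lambda_t(f,g)$ for pairs with $fg=0$. Clearly
\begin{equation}\label{eq:DK}
t^{1/p}D_T(t)\le\Gamma_T(t)\le t^{1/p}K_T(t).
\end{equation}
We claim that
\begin{equation}\label{eq:decouple}
K_T(t)\le\|T\|_{L^p}+4D_T(t).
\end{equation}
This is a standard decoupling argument. Consider the finitely many dyadic cubes $P$ of side $2^{-k}$ which meet the support of $f$ or of $g$. Select each of them independently with probability $1/2$. Let $A$ be the union of the selected cubes and $A'$ the union of the others. On $P$ we use
\[
|Tf|\le|T(f\chi_P)|+|T(f\chi_{A\setminus P})|+|T(f\chi_{A'\setminus P})| .
\]
At the points of $P$, each of the last two terms has expectation $2\,\mathbb E\big[\chi_{A'}|T(f\chi_A)|\big]$. Since $f\chi_A\cdot g\chi_{A'}=0$, it follows that
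\[
\int|Tf||g|\le\|T\|_{L^p}\sum_P|P|\av f_{p,P}\av g_{p',P}+4D_T(t)\Lambda_t(f,g).
\]
As $k\to\infty$ the sum tends to $\int|fg|$, by Lebesgue's differentiation theorem and dominated convergence. So does $\sum_P|P|\av f_P\av g_P$, which is at most $\Lambda_t(f,g)$. This proves \eqref{eq:decouple}.

If $T$ is also nonlocal, then $\int|Tf||g|>0$ for some pair with $fg=0$. Since $\Lambda_t(f,g)\le\|f\|_p\|g\|_{p'}$, we get $\inf_tD_T(t)>0$. Each of the conditions in the theorem implies $\|T\|_{L^p}<\infty$, and then \eqref{eq:DK} and \eqref{eq:decouple} give
\begin{equation}\label{eq:GK}
\Gamma_T(t)\le t^{1/p}K_T(t)\le c_T\,\Gamma_T(t),\qquad t\ge1 .
\end{equation}
This is the second assertion. Formula \eqref{eq:formula} follows because $K_T$ is positive and nondecreasing.
\end{proof}

\subsection{Three refinements}

\subsubsection{Mixed bounds}
In \cite[Section 2]{LPR} the optimality of mixed bounds is deduced from that of the pure $A_p$ bounds which they imply. We can now go in the opposite direction, and even separate the two weights.

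\begin{corollary}\label{cor:mixed}
Let $T$ be sublinear and nonlocal, and suppose that \eqref{eq:weighted} holds. Then there is $c'$ such that, for all $u,v\in A_\infty$,
\[
\|T\|_{L^p(u^{1-p})\to L^p(v)}\le c'\Big(\sup_Q\av v_Q\av u_Q^{p-1}\Big)^{1/p}\big([v]_{A_\infty}+[u]_{A_\infty}^{p-1}\big)^{\beta-1/p}.
\]
\end{corollary}

\begin{proof}
Take $t=C([v]_{A_\infty}+[u]_{A_\infty}^{p-1})$. By \eqref{eq:RH}, $[u,v]_t\le2^p\sup_Q\av v_Q\av u_Q^{p-1}$. Lemma \ref{lem:dual}(i) gives
\[
\int|Tf||g|\le K_T(t)\,[u,v]_t^{1/p}\|f\|_{L^p(u^{1-p})}\|g\|_{L^{p'}(v^{1-p'})},
\]
and $K_T(t)\le c''t^{\beta-1/p}$ by Theorem \ref{thm:main}.
\end{proof}

The one weight case is $v=w$, $u=\sigma$. For instance, the bound $[w]_{A_2}^{1/2}([w]_{A_\infty}+[\sigma]_{A_\infty})^{1/2}$ of \cite{HP} is a formal consequence of the $A_2$ theorem \cite{H}. In the same way, the theorem of \cite{HL} yields the bound $[w]_{A_2}^{1/2}([w]_{A_\infty}+[\sigma]_{A_\infty})$ for rough singular integrals.

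\subsubsection{General functions and weak type}
The inequalities \eqref{eq:twosided} and \eqref{eq:GK} do not involve a power $\beta$. They determine the whole function $\Phi_T$ up to constants in its value and its argument, so logarithmic factors are captured too.

The constants in \eqref{eq:twosided} do not depend on $T$. Applying it to the operators $f\mapsto\lambda\chi_{\{|Tf|>\lambda\}}$, we find that the weak type version of \eqref{eq:weighted} is equivalent to \eqref{eq:unweighted} with the left side replaced by $\sup_{\lambda>0}\lambda\int_{\{|Tf|>\lambda\}}|g|$.

\subsubsection{Limited ranges}
Let $1\le p_-<p<p_+\le\infty$, and put
\[
\frac1{a_0}=\frac1p-\frac1{p_+},\qquad\frac1{b_0}=\frac1{p_-}-\frac1p,\qquad m=1+\frac{a_0}{b_0}.
\]
The lower bounds of \cite{FN} concern the exponent of $[w^{a_0/p}]_{A_m}$. This exponent also has an exact description.

\begin{proposition}
For $t\ge1$ let $a=a_0(1+1/t)$, $b=b_0(1+t^{-1/(m-1)})$, $\frac1r=\frac1p+\frac1b$ and $\frac1s=\frac1{p'}+\frac1a$. Let $\beta\ge0$. An operator $T$ satisfies $\|T\|_{L^p(w)}\le c\,[w^{a_0/p}]_{A_m}^\beta$ whenever $w^{a_0/p}\in A_m$ if and only if
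\[
\int|Tf||g|\le c'\,t^\beta\Big(\int|fg|+t^{-1/a_0}\Lambda_{r,s}(f,g)\Big),\qquad t\ge1,\quad f,g\in L_c^\infty .
\]
\end{proposition}

\begin{proof}
If $t=C[w^{a_0/p}]_{A_m}$, then \eqref{eq:RH}, applied to $w^{a_0/p}$ and to its dual weight $w^{-b_0/p}$, gives $\av{w^{-1/p}}_{b,Q}\av{w^{1/p}}_{a,Q}\le Ct^{1/a_0}$. Sufficiency follows from Lemma \ref{lem:dual}(i).

For necessity, take $\xi,\eta$ from Lemma \ref{lem:dual}(ii). Apply Lemma \ref{lem:insert}, with $m$ in place of $p$, to $u=(t^{1/(a_0p)}\xi)^{b_0}$ and $v=(t^{1/(a_0p')}\eta)^{a_0}$. With $h$ as in Proposition \ref{prop:weight}, define $w$ by
\[
w^{a_0/p}=\max\big\{(u+\rho^{1-m'})^{1-m},\min\{h^{a_0/p},v+\rho\}\big\}.
\]
Then $[w^{a_0/p}]_{A_m}\le Ct$, $w\le h+t^{-1/a_0}\xi^{-p}$ and $\sigma\le h^{1-p'}+t^{-1/a_0}\eta^{-p'}$. We conclude as before.
\end{proof}

\section{Endpoint orders and maximal operators}\label{sec:orders}

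The first two bounds in \eqref{eq:orders} are those of \cite{LPR}. We derive them from \eqref{eq:unweighted}, without using sublinearity, to show that Theorem \ref{thm:main} contains \eqref{eq:LPR}.

\begin{proof}[Proof of Theorem \ref{thm:orders}]
\emph{The first two bounds.} Let $q>p$, $t=q$, $\frac1d=\frac1p-\frac1q$ and $\|g\|_{q'}=1$. Put $\eta=|g|^{q'/d}$ and $\xi=M(\eta^a)^{-1/a}$. Then $\|\eta\|_d=\|g/\eta\|_{p'}=1$ and $\av\xi_{b,Q}\av\eta_{a,Q}\le1$ for every $Q$. Also $d>a$ and $(d/a)'\le q/(p-1)$. By Lemma \ref{lem:dual}(i),
\[
\Lambda_t(f,g)\le\|f\|_q\|M(\eta^a)^{1/a}\|_d\le\|M\|_{L^{d/a}}^{1/a}\|f\|_q\le Ct^{1/p}\|f\|_q\|g\|_{q'} .
\]
The definition of $\Lambda_t$ is symmetric under the exchange of $(f,p,t)$ and $(g,p',\tau)$, and $t^{1/p}=\tau^{1/p'}$. Hence the same final estimate holds for $1<q<p$ with $\tau=q'$. By \eqref{eq:unweighted}, $\|T\|_{L^q}\le Cc'q^\beta$ for $q>p$ and $\|T\|_{L^q}\le Cc'(q')^{(p-1)\beta}$ for $q<p$. This is \eqref{eq:LPR}.

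\smallskip
\emph{The third bound.} Assume only the weak type version of \eqref{eq:weighted}. Let $E$ be a bounded set on which $f=0$ and $|Tf|>\lambda$. For every $w\in A_p$,
\[
\lambda|E|\le\lambda w(E)^{1/p}\sigma(E)^{1/p'}\le c\,[w]_{A_p}^\beta\|f\|_{L^p(w)}\|\chi_E\|_{L^{p'}(\sigma)}.
\]
Proposition \ref{prop:weight} therefore gives
\begin{equation}\label{eq:weakE}
\lambda|E|\le c_1t^{\beta-1/p}\Lambda_t(f,\chi_E),\qquad t\ge1 .
\end{equation}
Since $T$ is nonlocal, we can choose $f$, $\lambda>0$ and $E$ with $|E|>0$. Letting $t\to\infty$ shows that $\beta\ge1/p$.

Now let $1<q\le\min\{2,p\}$, $\tau=1/(q-1)$ and $\lambda=t^{\beta-1/p}\ge1$. Given $f\in L_c^\infty$, write $f=f_1+f_2$ with $f_1=f\chi_{\{|f|\le1\}}$. The hypothesis with $w=1$ gives
\[
|\{|Tf_1|>\lambda\}|\le c^p\|f_1\|_p^p\le c^p\|f\|_q^q .
\]
The set $O=\{M(|f|^q)>1\}\cup\{|f|>1\}$ has measure at most $C\|f\|_q^q$. Let $E$ be a bounded subset of $\{|Tf_2|>\lambda\}\setminus O$. Every cube meeting $E$ satisfies $\av{f_2}_{q,Q}\le1$, and $b=p'q$. So Lemma \ref{lem:dual}(i), with $\xi=|f_2|^{1/p'}$ and $\eta=\chi_E$, gives
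\[
\Lambda_t(f_2,\chi_E)\le\|f_2\|_1^{1/p}|E|^{1/p'} .
\]
By \eqref{eq:weakE}, $|E|\le c_1^p\|f_2\|_1\le c_1^p\|f\|_q^q$. Altogether $|\{|Tf|>2\lambda\}|\le c_2\|f\|_q^q$, with $c_2$ independent of $q$ and $f$. By homogeneity,
\[
\|T\|_{L^q\to L^{q,\infty}}\le c_3\lambda=c_3(q-1)^{-(p-1)(\beta-1/p)} .
\]
Thus $\omega_T\le(p-1)(\beta-1/p)$, as required.

\smallskip
\emph{Optimality.} Let $I_k=(0,2^k)$ and
\[
\phi_\nu(x)=\frac{(\log x)^{\nu-1}}x\chi_{(2,\infty)}(x),\qquad\psi(x)=\Big(\log\frac ex\Big)^\omega\chi_{I_0}(x).
\]
Define $T=T_1+T_2+T_3$, where
\[
T_1f=\phi_\alpha\int_{I_0}f,\qquad T_2f=\chi_{I_0}\int f\phi_\gamma,\qquad T_3f=\chi_{I_0}\int f\psi .
\]
For $\nu\ge0$ and $q\to1$ we have
\[
\|\phi_\nu\|_q=(q')^{\nu+o(1)},\qquad\|\phi_\nu\|_{L^{q,\infty}}=(q')^{(\nu-1)_++o(1)},\qquad\|\psi\|_{q'}\approx(q')^\omega,
\]
and these three quantities stay bounded as $q\to\infty$. The $T_i$ are positive and of rank one. Hence $\alpha_T=\max\{\alpha,\omega\}=\alpha$, $\omega_T=\max\{\alpha-1,\omega\}=\omega$ and $\gamma_T=\gamma$.

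Let $[w]_{A_p}=t$. By \eqref{eq:RH} and H\"older's inequality there is $\delta=\delta(p)>0$ such that
\[
w(I_0)\le2^{1-\delta k/t}w(I_k),\qquad\sigma(I_0)\le2^{1-\delta k/\tau}\sigma(I_k),\qquad k\ge1 .
\]
The same two inequalities give $\int\psi^{p'}\sigma\le C\tau^{\omega p'}\sigma(I_0)$. Using the $A_p$ condition on each $I_k$, we obtain
\begin{align*}
\|T_1\|_{L^p(w)}&=\sigma(I_0)^{1/p'}\|\phi_\alpha\|_{L^p(w)}\le Ct^{1/p}\Big(\sum_{k\ge1}k^{(\alpha-1)p}2^{-\delta(p-1)k/\tau}\Big)^{1/p},\\
\|T_2\|_{L^p(w)}&=w(I_0)^{1/p}\|\phi_\gamma\|_{L^{p'}(\sigma)}\le Ct^{1/p}\Big(\sum_{k\ge1}k^{(\gamma-1)p'}2^{-\delta(p'-1)k/t}\Big)^{1/p'},\\
\|T_3\|_{L^p(w)}&=w(I_0)^{1/p}\|\psi\|_{L^{p'}(\sigma)}\le Ct^{1/p}\tau^\omega .
\end{align*}
Up to a logarithm in the borderline cases, these are powers of $t$ with exponents $\max\{\frac1p,\frac\alpha{p-1}\}$, $\max\{\frac1p,\gamma\}$ and $\frac1p+\frac\omega{p-1}$. So $\beta_T(p)$ is at most, and hence equal to, the right side of \eqref{eq:orders}.
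\end{proof}

In \cite[Theorem 2]{PR} the weak type exponent of the iterated maximal operator $M^k$ is located between $\frac{k-1}{p-1}$ and $\frac1p+\frac{k-1}{p-1}$. The same unweighted information now gives its exact value.

\begin{corollary}
For $k\ge1$ and $1<p<\infty$, the exponent in
\[
\|M^k\|_{L^p(w)\to L^{p,\infty}(w)}\le c\,[w]_{A_p}^{\frac1p+\frac{k-1}{p-1}}
\]
is optimal.
\end{corollary}

\begin{proof}
The estimate is in \cite[Theorem 2]{PR}, and $\omega_{M^k}=k-1$ by \cite[Lemma 1]{PR}. Apply Theorem \ref{thm:orders}.
\end{proof}

Similarly, the commutator of the Hilbert transform with $\log|x|$ has $\omega_T=1$ by \cite[Lemma 1]{PR}. Theorem \ref{thm:orders} thus accounts for the term $\frac1p+\frac1{p-1}$ in its weak type exponent, which was found by Mair, Ram\'irez and Stockdale \cite{MRS}.

\section{Sparse bounds}\label{sec:sparse}

The remaining applications rest on the following way of estimating $\Lambda_t$. Given $f$, $g$ and $t$, write
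\[
\mu(Q)=\av f_{1+1/\tau,Q}^{1/p'}\av g_{1+1/t,Q}^{1/p}.
\]

\begin{lemma}\label{lem:majorant}
Let $h_1,h_2\ge0$ be finite a.e. Suppose that $\mu(Q)\le h_1(x)^{1/p}h_2(y)^{1/p'}$ for every cube $Q$ and all $x,y\in Q$ with $f(x)g(y)\ne0$. Then
\[
\Lambda_t(f,g)\le\Big(\int|f|h_1\Big)^{1/p}\Big(\int|g|h_2\Big)^{1/p'}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dual}(i) with $\xi=|f|^{1/p'}(h_1+\delta)^{-1/p}$ and $\eta=|g|^{1/p}(h_2+\delta)^{-1/p'}$, and let $\delta\to0$.
\end{proof}

A family $\mathcal S$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. As mentioned above, the implication from weighted to sparse bounds is in \cite{LL}. What we add is the exponent $\beta-1/p$.

\begin{corollary}\label{cor:sparse}
Let $T$ be sublinear and nonlocal, and suppose that \eqref{eq:weighted} holds. There is $c'$ such that, for all $t\ge1$ and $f,g\in L_c^\infty$, some sparse family $\mathcal S$ satisfies
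\[
\int|Tf||g|\le c'\,t^{\beta-1/p}\sum_{Q\in\mathcal S}|Q|\av f_{1+1/\tau,Q}\av g_{1+1/t,Q}.
\]
For no $p$ and no $\beta\ge1/p$ can the exponent $\beta-1/p$ be lowered in general.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to bound $\Lambda_t(f,g)$ by $C$ times a sparse sum. Take the usual $3^n$ shifted dyadic grids, so that every cube is contained in a cube of one of them with at most six times its side. In a fixed grid, let $\mathcal S_k$, $k\in\mathbb Z$, consist of the maximal cubes with $\mu(P)>2^{(n+2)k}$. These exist because $\mu(P)\to0$ as $|P|\to\infty$.

By maximality, $\mu(P)\le2^n2^{(n+2)k}$ for $P\in\mathcal S_k$. Each $R\in\mathcal S_{k+1}$ inside $P$ therefore has $\mu(R)>4\mu(P)$. So one of the two averages in $\mu$ is more than four times as large on $R$ as on $P$, and these cubes $R$ cover at most half of $P$. Thus $\bigcup_k\mathcal S_k$ is sparse.

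Let $\mathcal F$ be the union of these $3^n$ sparse families. Every cube $Q$ with $\mu(Q)>0$ lies in some $P\in\mathcal F$ with $\mu(Q)\le C\mu(P)$. We may assume that the sum over $\mathcal F$ is finite, and apply Lemma \ref{lem:majorant} with
\[
h_1=C\sum_{P\in\mathcal F}\av g_{1+1/t,P}\,\chi_P,\qquad h_2=C\sum_{P\in\mathcal F}\av f_{1+1/\tau,P}\,\chi_P .
\]
It gives $\Lambda_t(f,g)\le C\sum_{P\in\mathcal F}|P|\av f_{1+1/\tau,P}\av g_{1+1/t,P}$. We keep the grid with the largest contribution.

For the last assertion take the operator $T_3$ of Section \ref{sec:orders} with $\omega=(p-1)(\beta-1/p)$, which satisfies \eqref{eq:weighted}. Let $f=e^\tau\chi_{(0,e^{-\tau})}$ and $g=\chi_{(1/2,1)}$, with $t$ large. Then $\int|T_3f|g\ge\tau^\omega/2=t^{\beta-1/p}/2$. Only intervals $Q$ which meet $(0,1)$ and have length at least $1/4$ contribute to a sparse sum, each by at most $C|Q|^{-1/2}$. A sparse family has boundedly many of these in each dyadic range of lengths, so the sum is at most $C$.
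\end{proof}

\section{Rough singular integrals}\label{sec:rough}

Let $n\ge2$, and let $\Omega\in L^\infty(\mathbb S^{n-1})$ have mean zero. The operator
\[
T_\Omega f(y)=\mathrm{p.v.}\int\Omega\Big(\frac{y-x}{|y-x|}\Big)\frac{f(x)}{|y-x|^n}\,dx
\]
and its adjoint are of weak type $(1,1)$ \cite{S}. So $\alpha_{T_\Omega},\gamma_{T_\Omega}\le1$ and $\omega_{T_\Omega}=0$, and Theorem \ref{thm:orders} cannot give more than $\max\{1,\frac1{p-1}\}$. The joint endpoint order does.

\begin{theorem}\label{thm:rough}
There is a bounded $\Omega$ with mean zero such that
\[
\beta_{T_\Omega}(p)\ge e_p:=1+\frac1{p(p-1)}\qquad\text{for every }1<p<\infty .
\]
\end{theorem}

The case $p=2$ is Honz\'ik's lower bound; see \cite[Theorem 1]{HL}. By extrapolation, that case implies the bound $\frac32\min\{1,\frac1{p-1}\}$, which is smaller than $e_p$ for all $p\ne2$.

\begin{proof}
Suppose first that $p\le2$. Let $t$ be a large integer, and put
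\[
J=2^t,\qquad\delta=J^{-2n-2},\qquad\theta=(J\delta)^n,\qquad B=\lfloor\tau/t\rfloor\ge1 .
\]
Divide a cube $Q$ of side $\ell$ into $J^n$ congruent \emph{cells}. In each cell, call the concentric cube of side $\delta\ell$ a \emph{child} of $Q$, and call its translate by $(\ell/(4J),0,\dots,0)$ a \emph{target} of $Q$. A target is at $\ell^\infty$ distance at least $\ell/(8J)$ from the child in its cell and from the complement of that cell.

Let $\Sigma$ be the set of directions $(y-x)/|y-x|$ with $x$ in a child and $y$ in a target of $Q$. It does not depend on $Q$. It is covered by $J^{2n}$ caps of radius $CJ\delta$, so its measure is at most $C/J$. Hence there is $\Omega$ with mean zero, $|\Omega|\le1$ and $\Omega=1$ on $\Sigma$.

Let $\mathcal G_0=\{[0,1]^n\}$, and let $\mathcal G_{k+1}$ consist of the children of the cubes in $\mathcal G_k$. Let $E_k$ be the union of the targets of the cubes in $\mathcal G_k$, and let $F$ be the union of the cubes in $\mathcal G_B$. The sets $E_0,\dots,E_{B-1},F$ are disjoint, $|E_k|=\theta^{k+1}$ and $|F|=\theta^B$. Define
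\[
f=\theta^{-B}\chi_F,\qquad g=\theta^{-1}\sum_{k=0}^{B-1}\chi_{E_k}.
\]
On each cell of a cube in $\mathcal G_j$, $j<B$, the mean of $f$ is $\theta^{-j}$ and the mean of $g$ is at most $1+\theta+\theta^2+\dots\le2$.

We first bound the pairing from below. Let $y\in E_k$, and for $j\le k$ let $Q_j\in\mathcal G_j$ contain $y$. For $x\in F\cap Q_k$ the kernel equals $|y-x|^{-n}$. Summing over the cells, we see that $Q_k$ contributes to $T_\Omega f(y)$ at least
\[
C^{-1}\theta^{-k}\sum_{\nu\in\{0,\dots,J/2-1\}^n}(1+|\nu|)^{-n}\ge C^{-1}t\,\theta^{-k}.
\]
In the same way, for $j<k$ the children of $Q_j$ other than $Q_{j+1}$ contribute at most $Ct\,\theta^{-j}$ in absolute value. These errors add up to at most $Ct\,\theta^{1-k}$. Since $\theta$ is small, $T_\Omega f\ge C^{-1}t\,\theta^{-k}$ on $E_k$, and so
\begin{equation}\label{eq:pairing}
\int|T_\Omega f|\,g\ge C^{-1}tB .
\end{equation}

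Next we estimate $\Lambda_t(f,g)$. Let $R$ be a cube meeting both $F$ and $E_k$, and let $j\le k$ be the least index such that $R$ meets $E_j$. The side of $R$ is at least $\delta^j/(8J)$. Hence the cells of cubes in $\mathcal G_j$ which meet $R$ have total volume at most $C|R|$. They cover the part of $R$ where $f$ or $g$ is nonzero, so
\[
\av f_R\le C\theta^{-j}\le C\theta^{-k},\qquad\av g_R\le C .
\]
Since $\theta^{-1}=2^{n(2n+1)t}$ and $tB\le\tau$, both $\|f\|_\infty^{1/(1+\tau)}$ and $\|g\|_\infty^{1/(1+t)}$ are at most $C$. It follows that $\av f_{1+1/\tau,R}\le C\theta^{-k}$ and $\av g_{1+1/t,R}\le C$. Lemma \ref{lem:majorant} now applies with $h_1=1$ and $h_2=C\sum_{k<B}\theta^{-k}\chi_{E_k}$, and gives
\begin{equation}\label{eq:LambdaB}
\Lambda_t(f,g)\le CB^{1/p'} .
\end{equation}

As $fg=0$ and $B\ge\tau/(2t)$, we deduce from \eqref{eq:twosided}, \eqref{eq:pairing} and \eqref{eq:LambdaB} that
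\[
\Phi_{T_\Omega}(Ct)\ge\Gamma_{T_\Omega}(t)\ge C^{-1}t^{1+1/p}B^{1/p}\ge C^{-1}t\,\tau^{1/p}=C^{-1}t^{e_p}.
\]
So for $\beta<e_p$ the estimate \eqref{eq:weighted} cannot hold uniformly over $\|\Omega\|_\infty\le1$. The same is true for $p>2$ by duality, because $[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$ and $e_{p'}=(p-1)e_p$.

It remains to find a single $\Omega$. For $w\in A_p$, the seminorm $\Omega\mapsto[w]_{A_p}^{-\beta}\|T_\Omega\|_{L^p(w)}$ is continuous on the Banach space of bounded functions with mean zero \cite{DR}. If $\beta<e_p$, the Banach--Steinhaus theorem shows that the supremum of these seminorms over $w$ is infinite on a residual set. Choose $\Omega$ in the intersection of these sets over all rational $p$ and all rational $\beta<e_p$. The theorem then holds for rational $p$. By sharp extrapolation \cite{D}, the estimate \eqref{eq:weighted} at $p$ implies the same estimate, with the same $\beta$, at every $q>p$. Since $e_p$ is continuous, the theorem holds for all $p$.
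\end{proof}

Two questions remain open here. We do not know whether $e_p$ is the optimal exponent for rough singular integrals when $p\ne2$. By Theorem \ref{thm:main}, this amounts to asking whether $\kappa_{T_\Omega}(p)\le\frac1{p'}+\frac1{p(p-1)}$ for every bounded $\Omega$ with mean zero. Also, Lemma \ref{lem:insert} uses the linear order of the scales. Our argument therefore does not cover the strong maximal function, discussed at the end of \cite{LPR}; see \cite{L,OR} for recent progress on that problem.

\begin{thebibliography}{MRS}

\bibitem[B]{B} S.~M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem[D]{D} J. Duoandikoetxea, \emph{Extrapolation of weights revisited: new proofs and sharp bounds}, J. Funct. Anal. \textbf{260} (2011), 1886--1901.

\bibitem[DR]{DR} J. Duoandikoetxea and J.~L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

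\bibitem[FP]{FP} R. Fefferman and J. Pipher, \emph{Multiparameter operators and sharp weighted inequalities}, Amer. J. Math. \textbf{119} (1997), 337--369.

\bibitem[FN]{FN} D. Frey and Z. Nieraeth, \emph{Weak and strong type $A_1$--$A_\infty$ estimates for sparsely dominated operators}, arXiv:1707.05212.

\bibitem[GR]{GR} J. Garc\'ia-Cuerva and J.~L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, Amsterdam, 1985.

\bibitem[HL]{HL} P. Honz\'ik and A.~K. Lerner, \emph{The sharp power of the $A_2$ characteristic for rough homogeneous singular integrals}, arXiv:2612.32143.

\bibitem[H]{H} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. \textbf{175} (2012), 1473--1506.

\bibitem[HP]{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

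\bibitem[LL]{LL} A. Laukkarinen and E. Lorist, \emph{Sparse domination implies convex body domination}, arXiv:2608.24802.

\bibitem[L]{L} A.~K. Lerner, \emph{Failure of the linear $A_2$ bound for the strong maximal operator}, arXiv:2609.14008.

\bibitem[LW]{LW} X. Liu and W. Wang, \emph{Sharp weighted estimates for the Littlewood--Paley square function and Marcinkiewicz multipliers}, arXiv:2612.41850.

\bibitem[LPR]{LPR} T. Luque, C. P\'erez and E. Rela, \emph{Optimal exponents in weighted estimates without examples}, arXiv:1307.5642.

\bibitem[MRS]{MRS} A. Mair, \'O.~A. Ram\'irez and C.~B. Stockdale, \emph{Sharp weighted weak-type bounds for commutators of singular integrals}, arXiv:2609.31493.

\bibitem[N]{N} C.~J. Neugebauer, \emph{Inserting $A_p$-weights}, Proc. Amer. Math. Soc. \textbf{87} (1983), 644--648.

\bibitem[OR]{OR} S. Ombrosi and G. Rey, \emph{Improved weighted bounds for the strong maximal function}, arXiv:2609.17246.

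\bibitem[PR]{PR} C. P\'erez and I.~P. Rivera-R\'ios, \emph{A lower bound for $A_p$ exponents for some weighted weak-type inequalities}, arXiv:1710.00933.

\bibitem[S]{S} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\end{thebibliography}

\end{document}
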